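\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=0.85in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{knownthm}{Theorem}
\renewcommand{\theknownthm}{\Alph{knownthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}^n}
\newcommand{\HW}{HW^{1,Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Io}{I_{\mathrm{out}}}
\newcommand{\Ii}{I_{\mathrm{in}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SC}{\mathrm{SCMT}}
\newcommand{\CM}{\mathrm{CMT}}
\newcommand{\AD}{\mathrm{ADMT}}

\title[Maximizers for Critical Moser--Trudinger Inequalities]{Maximizers for the Critical Moser--Trudinger Inequalities on the Heisenberg Group}
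\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This article proves that the sharp Moser--Trudinger inequalities on the Heisenberg group have maximizers at the critical exponent. This holds for the inequality of Lam and Lu on the entire group and for that of Cohn and Lu on every open set of finite measure, with any weight $r(\xi)^{-\beta}$, $0\le\beta<Q$. Kumar, Lam, Mahanta and Sarkar recently obtained maximizers in the subcritical regime with $\beta>0$; both restrictions are removed here. Their two-sided bound for the subcritical supremum is improved to a two-term asymptotic expansion. As a consequence, the critical inequality under inhomogeneous norm constraints and the Adimurthi--Druet-type inequality each have a threshold in the parameter: a maximizer exists at the threshold and none exists beyond it. The proofs use neither rearrangement nor the classification of solutions of a limit equation.
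\end{abstract}
\maketitle

\section{Introduction and Main Results}
Once the sharp exponent in a Moser--Trudinger inequality is known, one asks whether the supremum is attained. We first recall the Euclidean answer and then turn to the Heisenberg group.

\subsection{Maximizers in the Euclidean Setting: Historical Context}
Carleson--Chang \cite{CC} proved that Moser's supremum \cite{Moser} is attained on a ball. They computed the highest level that a concentrating sequence can reach and exhibited a function above it. General domains were treated by Flucher \cite{Flucher} and Lin \cite{Lin}, and the whole space by Ruf \cite{Ruf}, Li--Ruf \cite{LiRuf}, Ishiwata \cite{Ishiwata} and, with a singular weight, Li--Yang \cite{LiYang}.

Under inhomogeneous norm constraints, attainment is governed by thresholds in the parameters; see Ikoma--Ishiwata--Wadade \cite{IIW}, Lam--Lu--Zhang \cite{LLZ19}, Nguyen \cite{Nguyen} and Guo--Liu \cite{GuoLiu}. Mancini--Thizy \cite{MT} showed that the planar Adimurthi--Druet inequality has no maximizer when its parameter is close to the end of the admissible range. At the critical exponent, these works rely on symmetrization or on the explicit solutions of the Liouville equation.

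\subsection{The Sub-Riemannian Setting}
Let $\HH=\mathbb{R}^{2n+1}$, $n\ge1$, with points $\xi=(z,t)=(x,y,t)$, group law
\[
\xi\circ\xi'=\big(z+z',\,t+t'+2(y\cdot x'-x\cdot y')\big)
\]
and dilations $\delta_R(z,t)=(Rz,R^2t)$. Put $Q=2n+2$ and $Q'=Q/(Q-1)$. The horizontal gradient $Du$ has components $X_ju=\partial_{x_j}u+2y_j\partial_tu$ and $Y_ju=\partial_{y_j}u-2x_j\partial_tu$. The space $\HW(\HH)$ consists of the $u\in L^Q$ with $|Du|\in L^Q$, and $\HW_0(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in it. The Kor\'anyi norm is $r(\xi)=(|z|^4+t^2)^{1/4}$. In polar coordinates $\mathrm{d}\xi=r^{Q-1}\dd r\dd\mu$, where $\mu$ is a measure on $\Sigma=\{r=1\}$. Set
\[
c_Q=\int_\Sigma|z|^Q\dd\mu,\qquad \alpha_Q=Qc_Q^{\frac1{Q-1}},\qquad \Phi(s)=\sum_{j\ge Q-1}\frac{s^j}{j!},
\]
and, for $\alpha>0$ and $0\le\beta<Q$,
\[
J_{\alpha,\beta}(u)=\int_{\HH}\frac{\Phi\big(\alpha(1-\frac\beta Q)|u|^{Q'}\big)}{r(\xi)^\beta}\dd\xi .
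\]

\subsubsection{Earlier Work on the Heisenberg Group}
The exponent $\alpha_Q$ is sharp in both of the following inequalities.

\begin{knownthm}[Cohn--Lu \cite{CL}]\label{thmA}
There is $C=C(Q)$ such that $\int_\Omega\exp(\alpha_Q|u|^{Q'})\dd\xi\le C|\Omega|$ for every open set $\Omega$ of finite measure and every $u\in\HW_0(\Omega)$ with $\|Du\|_Q\le1$.
\end{knownthm}

\begin{knownthm}[Lam--Lu \cite{LL}]\label{thmB}
For $0\le\beta<Q$ and $\tau>0$, the functional $J_{\alpha_Q,\beta}$ is bounded on the set $\|Du\|_Q^Q+\tau\|u\|_Q^Q\le1$.
\end{knownthm}

The subcritical inequality is due to Lam--Lu--Tang \cite{LLT}, the concentration-compactness principle to Li--Lu--Zhu \cite{LiLuZhu}, and the unweighted Adimurthi--Druet-type inequality to Chen--Lu--Zhu \cite{CLZ}. The work closest to ours is that of Kumar--Lam--Mahanta--Sarkar \cite{KLMS}, who study the following suprema over $u\in\HW(\HH)\setminus\{0\}$:
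\begin{align*}
\SC(\alpha,\beta)&=\sup_{\|Du\|_Q\le1}\|u\|_Q^{\beta-Q}J_{\alpha,\beta}(u),\\
\SC_{\mathrm e}(\alpha,\beta)&=\sup_{\|Du\|_Q\le1}\|u\|_Q^{\beta-Q}\int_{\HH}\frac{\exp\big(\alpha(1-\frac\beta Q)|u|^{Q'}\big)|u|^Q}{r(\xi)^\beta}\dd\xi,\\
\CM_{a,b}(\alpha,\beta)&=\sup_{\|Du\|_Q^a+\|u\|_Q^b\le1}J_{\alpha,\beta}(u),\\
\AD(\theta,\beta,\tau)&=\sup_{\|Du\|_Q^Q+\tau\|u\|_Q^Q\le1}J_{\alpha_Q,\beta}\big((1+\theta\tau\|u\|_Q^Q)^{1/Q}u\big).
\end{align*}
Here $a,b,\tau>0$ and $\theta\ge0$. The pair $(\alpha,b)$ is called \emph{subcritical} if $\alpha<\alpha_Q$, or if $\alpha=\alpha_Q$ and $b<Q$. It is called \emph{critical} if $(\alpha,b)=(\alpha_Q,Q)$.

\begin{knownthm}[Kumar--Lam--Mahanta--Sarkar \cite{KLMS}]\label{thmC}
Let $0\le\beta<Q$.
\begin{itemize}
\item[(a)] $\SC$ and $\SC_{\mathrm e}$ are finite for $\alpha<\alpha_Q$. The first is continuous in $\alpha$ and comparable to $(1-(\alpha/\alpha_Q)^{Q-1})^{\beta/Q-1}$ near $\alpha_Q$. Moreover, $\CM_{a,b}$ is finite exactly when $(\alpha,b)$ is subcritical or critical, and $\AD$ exactly when $\theta<1$.
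\item[(b)] If $\beta>0$, then $\SC$ and $\SC_{\mathrm e}$ are attained for $\alpha<\alpha_Q$, and $\CM_{a,b}$ is attained for subcritical $(\alpha,b)$.
\item[(c)] For $q\ge Q$, the embedding of $\HW(\HH)$ in $L^q(r^{-\beta}\mathrm{d}\xi)$ is continuous. It is compact if $\beta>0$.
\end{itemize}
\end{knownthm}

The case $\beta=0$ is posed as an open question in \cite{KLMS}. To our knowledge, no maximizer was known in the critical regime for any $\beta$, either on $\HH$ or on a bounded domain.

\subsection{Notations}
We write $B_R(\zeta)=\{\xi: r(\zeta^{-1}\circ\xi)<R\}$, $B_R=B_R(0)$ and $f_+=\max\{f,0\}$. The symbol $\fint$ denotes an average with respect to Lebesgue measure. The letters $c,C$ denote positive constants that may change from line to line. They never depend on the index of a sequence or on a parameter that tends to infinity. From now on $t$ is a real parameter.

\subsection{Statement of the Main Results}
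The first two theorems are the analogues on $\HH$ of the theorems of Li--Ruf and of Carleson--Chang.

\begin{theorem}[\textbf{Maximizers on the Entire Group}]\label{thm1}
Let $0\le\beta<Q$, $\tau>0$ and $0<\alpha\le\alpha_Q$. Then $J_{\alpha,\beta}$ attains its supremum on the set $\|Du\|_Q^Q+\tau\|u\|_Q^Q\le1$.
\end{theorem}

\begin{theorem}[\textbf{Maximizers on Sets of Finite Measure}]\label{thm2}
Let $0\le\beta<Q$ and let $\Omega\subset\HH$ be any nonempty open set of finite measure. Then
\[
\sup_{u\in\HW_0(\Omega),\ \|Du\|_Q\le1}\int_\Omega\frac{\exp\big(\alpha_Q(1-\frac\beta Q)|u|^{Q'}\big)}{r(\xi)^\beta}\dd\xi
\]
is attained.
\end{theorem}

The central step is the following refinement of the two-sided bound in Theorem \ref{thmC}(a).

\begin{theorem}[\textbf{Expansion of the Subcritical Supremum}]\label{thm3}
Let $0\le\beta<Q$ and $\eps=1-(\alpha/\alpha_Q)^{Q-1}$. There are $\cD,\kappa,c>0$, depending only on $Q$ and $\beta$, such that, as $\alpha\to\alpha_Q^-$,
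\[
\SC(\alpha,\beta)=\Big(\frac{1-\eps}{\eps}\Big)^{1-\frac\beta Q}\big(\cD+\kappa\eps+R(\eps)\big),\qquad c\,\eps^{Q'}\le R(\eps)=o(\eps).
\]
\end{theorem}

The constants $\cD$ and $\kappa$ are given by \eqref{D} and \eqref{kappa}. The remaining theorems treat the four suprema of \cite{KLMS}.

\begin{theorem}\label{thm4}
For $0<\alpha<\alpha_Q$, both $\SC(\alpha,0)$ and $\SC_{\mathrm e}(\alpha,0)$ are attained.
\end{theorem}

\begin{theorem}[\textbf{Inhomogeneous Norm Constraints}]\label{thm5}
Let $0\le\beta<Q$ and let $(\alpha,b)$ be subcritical or critical. The set $\mathcal A$ of $a>0$ for which $\CM_{a,b}(\alpha,\beta)$ is attained is an interval. Its endpoints $a_*<a^*$ satisfy the following.
\begin{itemize}
\item[(i)] If $\beta>0$, then $a_*=0$. If $\beta=0$, then $0<a_*\le Q'$, and $a_*=Q'\notin\mathcal A$ when $\alpha$ is small in terms of $Q$ and $b$.
\item[(ii)] In the subcritical case $a^*=+\infty$. In the critical case $Q<a^*<+\infty$ and $a^*\in\mathcal A$.
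\end{itemize}
\end{theorem}

\begin{theorem}[\textbf{The Adimurthi--Druet-Type Inequality}]\label{thm6}
Let $0\le\beta<Q$ and $\tau>0$. There is $\theta^*=\theta^*(Q,\beta)\in(0,1)$ such that $\AD(\theta,\beta,\tau)$ is attained if and only if $0\le\theta\le\theta^*$.
\end{theorem}

\subsection{Novelty and Method}
The strategy of comparing with the concentration level is that of \cite{CC}. On $\HH$ we know no formula for the bubble or for this level, and we proceed as follows.
\begin{itemize}
\item[$\triangleright$] We measure the excess of the energy over that of the fundamental solution $\ln(1/r)$. After rescaling, this excess stays bounded along a concentrating sequence. This yields an outer and an inner profile, and a variational description of the concentration level.
\item[$\triangleright$] Optimal profiles can be glued at the scale $e^{-T}$ at a cost $o(1/T)$. The strict convexity of $|u|^{Q'}$ gives a gain of order $1/T$, whatever the profiles are.
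\item[$\triangleright$] On a set of finite measure, concentration may occur at an irregular boundary point. The glued function is then made admissible by taking its minimum with a multiple of the outer profile.
\end{itemize}
Several ingredients are borrowed. Lemma \ref{levels} adapts the Adams--Garsia argument \cite{Adams} to the level-set method of \cite{LL}. The reduction to one variable in Section \ref{sec6} comes from \cite{LLZ17,LLZ19,KLMS}, and the treatment of vanishing from \cite{Ishiwata,IIW}. The threshold argument follows \cite{Nguyen,GuoLiu}. In particular, Guo--Liu \cite{GuoLiu} use the second Taylor term of $\Phi$ to obtain attainment at the threshold in $\mathbb R^N$.

Sections \ref{sec2} and \ref{sec3} develop the profiles. Theorem \ref{thm3} is proved in Section \ref{sec4} and Theorem \ref{thm4} in Section \ref{sec5}. Section \ref{sec6} proves Theorems \ref{thm5}, \ref{thm1} and \ref{thm6}, and Section \ref{sec7} proves Theorem \ref{thm2}. Section \ref{sec8} lists open questions.

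\section{The Excess Energy and the Limit Profiles}\label{sec2}
Put $\gamma=Q-\beta$, $\mathrm{d}m=c_Q^{-1}\mathrm{d}\xi$, $\mathrm{d}\nu=r^{-\beta}\mathrm{d}\xi$ and
\[
E(u;S)=\int_S|Du|^Q\dd m,\qquad E(u)=E(u;\HH),\qquad M(u)=\int_{\HH}|u|^Q\dd m .
\]
Writing $u$ in place of $c_Q^{1/Q}u$ turns $\|Du\|_Q^Q$, $\|u\|_Q^Q$ and $\alpha_Q(1-\beta/Q)|u|^{Q'}$ into $E(u)$, $M(u)$ and $\gamma|u|^{Q'}$. We use this normalization except in Section \ref{sec5}. Two settings are treated together, with $\cN=E+\tau M$ in each:
\begin{align*}
\text{(W)}\quad&\cX=\HW(\HH),&&\tau=1,&&J(u)=\textstyle\int\Phi(\gamma|u|^{Q'})\dd\nu;\\
\text{(D)}\quad&\cX=\HW_0(\Omega),\ |\Omega|<\infty,&&\tau=0,&&J(u)=\textstyle\int(e^{\gamma|u|^{Q'}}-1)\dd\nu.
\end{align*}
Note that $\nu(S)\le C|S|^{\gamma/Q}$. If $f\in\HW(\HH)$ and $0<|\{f\ne0\}|<\infty$, then
\begin{equation}\label{CLext}
\int_{\{f\ne0\}}\exp\big(Q|f|^{Q'}E(f)^{1-Q'}\big)\dd\xi\le C|\{f\ne0\}|.
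\end{equation}
Indeed, take $f_j\in C_0^\infty$ converging to $f$, apply Theorem \ref{thmA} to $(|f_j|-h)_+$ on $\{|f_j|>h\}$, and use Fatou's lemma as $j\to\infty$ and then $h\to0$.

We also use the compactness of the embedding of $\HW_{\rm loc}$ in $L^q_{\rm loc}$ for $q<\infty$, and Lions' inequality \cite{Lions}
\begin{equation}\label{cover}
\|f\|_q^q\le C\sup_\zeta\|f\|_{L^q(B_1(\zeta))}^{q-Q}\big(E(f)+M(f)\big),\qquad q>Q.
\end{equation}
It follows by summing the local Sobolev inequality over a covering by unit balls whose doubles have bounded overlap.

\subsection{Spherical Means and the Excess}
Let $\Gamma=\ln(1/r)$ and
\[
A(s,t)=\{s<\Gamma<t\},\qquad A_t=A(t,t+1),\qquad A_t^*=A(t-1,t+2),\qquad f^{[s]}=f\circ\delta_{e^{-s}}.
\]
Then $\Gamma^{[s]}=\Gamma+s$. The map $f\mapsto f^{[s]}$ preserves $E$, multiplies $M$ by $e^{Qs}$, and multiplies $\nu$-integrals by $e^{\gamma s}$. It is well known, and checked by direct computation, that $|D\Gamma|=|z|/r^2$ and that $|D\Gamma|^{Q-2}D\Gamma$ has zero horizontal divergence away from $0$. In particular, $E(\Gamma;A(s,t))=t-s$.

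For $f\in\HW_{\rm loc}(\HH\setminus\{0\})$ define $\bar f(s)=c_Q^{-1}\int_\Sigma f^{[s]}|z|^Q\dd\mu$. Testing the equation for $\Gamma$ with $\varphi(\Gamma)f$, $\varphi\in C_0^\infty(\mathbb R)$, shows that $\bar f$ has a continuous representative and that
\begin{equation}\label{flux}
\bar f(t)-\bar f(s)=\int_{A(s,t)}|D\Gamma|^{Q-2}D\Gamma\cdot Df\dd m,\qquad s<t.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{drift}
|\bar f(t)-\bar f(s)|^p\le(t-s)^{p-1}\int_{A(s,t)}|D\Gamma|^{Q-p}|Df|^p\dd m,\qquad p\in\{2,Q\}.
\end{equation}
The \emph{excess} of $v$ on $S$ is
\[
\cB(v;S)=\int_S\big(|Dv|^Q-Q|D\Gamma|^{Q-2}D\Gamma\cdot Dv+(Q-1)|D\Gamma|^Q\big)\dd m .
\]
The integrand is convex in $Dv$. By Taylor's formula it is comparable to
\[
|D\Gamma|^{Q-2}|D(v-\Gamma)|^2+|D(v-\Gamma)|^Q .
\]
For $v\in\HW(\HH)$ and $L>0$, \eqref{flux} gives
\begin{equation}\label{identity}
\begin{gathered}
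\cN(v)=\Lambda_L(v)+Q\big(\bar v(L)-\bar v(0)\big)-(Q-1)L,\\
\text{where}\quad\Lambda_L(v)=E\big(v;\HH\setminus A(0,L)\big)+\tau M(v)+\cB\big(v;A(0,L)\big).
\end{gathered}
\end{equation}

Although $D\Gamma$ vanishes on the axis $\{z=0\}$, a weighted Poincar\'e inequality holds.

\begin{lemma}\label{poincare}
For $t\in\mathbb R$ and $p\in\{2,Q\}$,
\begin{equation}\label{wP}
\int_{A_t}|D\Gamma|^Q|f-\bar f(t)|^p\dd m\le C\int_{A_t^*}|D\Gamma|^{Q-p}|Df|^p\dd m .
\end{equation}
Moreover, if $K>0$ and $E(f;A_t^*)\le K$, then
\begin{equation}\label{locT}
\fint_{A_t}\exp\big(cK^{1-Q'}|f-\bar f(t)|^{Q'}\big)\le C,\qquad \fint_{A_t}|f-\bar f(t)|^p\le C_pK^{p/Q}\quad(1\le p<\infty).
\end{equation}
\end{lemma}

\begin{proof}
By dilation we may take $t=0$. Jerison's Poincar\'e inequality on balls \cite{Jerison} and a finite chain of balls give
\[
\inf_{h\in\mathbb R}\|f-h\|_{L^p(S)}\le C\|Df\|_{L^p(W)}
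\]
whenever $W$ is open and connected and $S\subset W$ is compact. Choose $\chi\in C_0^\infty(A_0^*)$ that equals $1$ on $A_0$ and is independent of $z$ near the axis. For $p=Q$ take $W=A_0^*$ and $S=\operatorname{supp}\chi$. This gives \eqref{wP} with some constant $h$ in place of $\bar f(0)$.

For $p=2$ let $\mathcal Z=z\cdot\nabla_z=\sum_j(x_jX_j+y_jY_j)$, so that $|\mathcal Zg|\le|z||Dg|$. Since $\operatorname{div}_z(|z|^{Q-2}z)=(2Q-4)|z|^{Q-2}$, integration by parts gives Hardy's inequality
\[
(Q-2)^2\int|z|^{Q-2}g^2\dd\xi\le\int|z|^{Q-2}(\mathcal Zg)^2\dd\xi
\]
for compactly supported $g$. Apply it to $g=\chi(f-h)$. The set $A_0^*\setminus\{z=0\}$ is connected, so it has a connected, relatively compact open subset $W$ containing $S=\operatorname{supp}\mathcal Z\chi$. On $W$ the weight $|z|$ is bounded below. Hence, for a suitable $h$,
\[
\int_{A_0}|z|^{Q-2}|f-h|^2\dd\xi\le C\int_{A_0^*}|z|^{Q-2}|Df|^2\dd\xi .
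\]
As $|D\Gamma|$ is comparable to $|z|$ on $A_0^*$, this again gives \eqref{wP} with $h$ in place of $\bar f(0)$.

In both cases we may replace $h$ by $\bar f(0)$, because of \eqref{drift} and
\[
|\bar f(0)-h|\le\int_{A_0}|D\Gamma|^Q|f-h|\dd m+\sup_{0<s<1}|\bar f(s)-\bar f(0)|.
\]
Finally, with $h$ as in the case $p=Q$, we have $E(\chi(f-h))\le CK$ and $|\bar f(0)-h|^Q\le CK$. So \eqref{locT} follows from \eqref{CLext}.
\end{proof}

Combining \eqref{drift} and \eqref{locT}, and then summing over annuli, we obtain
\begin{equation}\label{growth}
\Big(\fint_{A_t}|f-\bar f(0)|^p\Big)^{1/p}\le C_p(1+|t|^{1/Q'})E(f)^{1/Q},\qquad \int_{B_R}|f-\bar f(0)|^Q\dd\xi\le C_RE(f).
\end{equation}

Next we cut a function along an annulus. Let $\eta_s=\min\{(\Gamma-s)_+,1\}$ and $c_s(v)=\bar v(s)-s$, and set
\[
v^{<s}=(1-\eta_s)v+\eta_s(\Gamma+c_s(v)),\qquad v^{>s}=\eta_sv+(1-\eta_s)(\Gamma+c_s(v)).
\]
The first function equals $v$ on $\{\Gamma<s\}$ and the second equals $v$ on $\{\Gamma>s+1\}$. Each has zero excess on the other side of $A_s$. By \eqref{wP} applied to $v-\Gamma$,
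\begin{equation}\label{cut}
\cB(v^{<s};A_s)+\cB(v^{>s};A_s)\le C\cB(v;A_s^*).
\end{equation}

\subsection{Outer and Inner Profiles}
An \emph{outer profile} is a function $G\ge0$ such that $G-\Gamma_+\in\HW(\HH)$, $\cB(G;\Gamma>0)<\infty$, and $(1-\eta_s)G\in\cX$ for all $s>0$. The last condition is automatic in (W). An \emph{inner profile} is a function $U\in\HW_{\rm loc}(\HH)$ with $\cB(U;\Gamma<0)<\infty$. Since $\Gamma$ has infinite energy near $0$ and near infinity, $G$ is not identically zero on $B_1$ and $U$ is not constant. Define
\begin{align*}
\Io(G)&=E(G;\Gamma<0)+\tau M(G)+\cB(G;\Gamma>0)-Q\bar G(0),\\
\Ii(U)&=E(U;\Gamma>0)+\cB(U;\Gamma<0)+Q\bar U(0),\\
\mathrm{d}\pi_U&=e^{\gamma Q'U}\mathrm{d}\nu,\qquad P(U)=\pi_U(\HH).
\end{align*}
The inner profiles, $\Ii$ and $P$ are the same in (W) and (D).

The function $U-\min\{\Gamma,0\}$ has finite energy, so its spherical means are $O(1+|t|^{1/Q'})$. Also $\nu(A_t)e^{\gamma Q'\min\{t,0\}}\le Ce^{-c|t|}$. By the Cauchy--Schwarz inequality and \eqref{locT}, with constants depending on $U$,
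\begin{equation}\label{pi}
\int_{A_t}|f|\dd\pi_U\le Ce^{-c|t|}\Big(\fint_{A_t}f^2\Big)^{1/2},\qquad \int_{\{|\Gamma|>s\}}(1+|U|)^p\dd\pi_U\le C_pe^{-cs}\quad(s\ge0).
\end{equation}
In particular, $0<P(U)<\infty$.

\subsection{Gluing}\label{gluing}
Let $\Io(G)+\Ii(U)=0$, and let $s>0$, $\sigma>1$ and $T>s+\sigma+1$. Put $d=c_s(G)-c_{-\sigma}(U)$ and
\[
V=\begin{cases}G^{<s}&\text{on }\{\Gamma<T-\sigma\},\\ (U^{>-\sigma})^{[-T]}+T+d&\text{on }\{\Gamma>s+1\}.\end{cases}
\]
Both expressions equal $\Gamma+c_s(G)$ on the overlap, so $V\in\HW(\HH)$. We have $V=G$ on $\{\Gamma<s\}$ and $V^{[T]}=T+d+U$ on $\{\Gamma>1-\sigma\}$. By \eqref{identity} with $L=T$,
\begin{equation}\label{glue}
\begin{aligned}
\cN(V)={}&T+Qd+\tau\big(M(V)-M(G)\big)+\cB(G^{<s};A_s)-\cB(G;\Gamma>s)\\
&+\cB(U^{>-\sigma};A_{-\sigma})-\cB(U;\Gamma<1-\sigma).
\end{aligned}
\end{equation}
To evaluate the exponent, let $\rho(x)=(1+x)_+^{Q'}-1-Q'x$ and $\rho_2=Q'(Q'-1)/2$. For all real $x$,
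\begin{equation}\label{rho}
c\min\{x^2,1\}\le\rho(x)\le Cx^2,\qquad|\rho(x)-\rho_2x^2|\le C|x|^3 .
\end{equation}
If $\omega\in\mathbb R$, $N=T+Qd+\omega>0$ and $q=(Q-1)d+\omega$, then $T+d=N-q$. Hence
\begin{equation}\label{algebra}
N^{1-Q'}(T+d+U)_+^{Q'}=T+Q'U-\frac{\omega}{Q-1}+N\rho\Big(\frac{U-q}{N}\Big).
\end{equation}

\section{Concentrating Sequences and Their Profiles}\label{sec3}
This section applies to both (W) and (D). A sequence $u_k\in\cX$ with $u_k\ge0$ and $\cN(u_k)\le1$ is said to \emph{concentrate} if
\[
\lim_{s\to\infty}\limsup_{k\to\infty}\int_{\{u_k^{Q'}>s\}}e^{\gamma u_k^{Q'}}\dd\nu>0 .
\]
The first lemma detects concentration on a single level set.

\begin{lemma}\label{levels}
Let $u\in\cX$, $u\ge0$ and $\cN(u)\le1$. For $s\ge1$ put $S_s=\{u^{Q'}>s\}$ and $g(s)=e^{\gamma s}\nu(S_s)$. Then:
\begin{itemize}
\item[(i)] $|S_s|\le Ce^{-Qs}$, and so $g\le C$;
\item[(ii)] if $\lambda\ge1$ and $g(s)\ge e^{-\lambda}$, then $E(u;S_s)\le C\lambda/s$;
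\item[(iii)] $\int_{S_s}e^{\gamma u^{Q'}}\dd\nu\le C\sup_{s'\ge s}g(s')^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $|S_s|>0$. Let $h=s^{1/Q'}$ and $\vartheta=E(u;S_s)\in(0,1)$. Since $\cN(\min\{u,h\})\le1-\vartheta$, Theorem \ref{thmA} or Theorem \ref{thmB} with $\beta=0$ gives
\[
|S_s|\le C\exp\big(-Qs(1-\vartheta)^{1-Q'}\big)\le C\exp(-Qs-Q's\vartheta).
\]
This proves (i). If $g(s)\ge e^{-\lambda}$, then $|S_s|\ge e^{-Qs-C\lambda}$, and (ii) follows.

Now let $s<s'$ and $g(s),g(s')\ge e^{-\lambda}$. Write $s'=s(1+x)^{Q'}$ and $y=\lambda/s$. Applying \eqref{CLext} to $(u-h)_+$, we get
\[
|S_{s'}|\exp\big(Qsx^{Q'}\vartheta^{1-Q'}\big)\le C|S_s|.
\]
Therefore $sx^{Q'}\vartheta^{1-Q'}\le s'-s+C\lambda$, and by (ii)
\[
x^{Q'}y^{1-Q'}\le C(x+x^{Q'}+y).
\]
If $y$ is below a fixed small constant, the term $Cx^{Q'}$ is absorbed by the left side. Then $(x/y)^{Q'}\le C(x/y+1)$, so $x\le Cy$ and $s'-s\le C\lambda$.

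Thus the set $\{g\ge e^{-\lambda}\}$ lies in two intervals of length $C\lambda$. Summing over integers $\lambda$ gives $\int_1^\infty g^{1/2}\le C$. The integral in (iii) equals $g(s)+\gamma\int_s^\infty g$, which proves (iii).
\end{proof}

Write $\Gamma_L=\min\{\Gamma_+,L\}$.

\begin{proposition}\label{profiles}
Let $u_k$ concentrate. After passing to a subsequence and, if $\beta=0$, applying left translations, there are numbers $L_k\to\infty$ such that
\[
v_k=L_k^{1/Q}u_k,\qquad w_k=v_k-\Gamma_{L_k},\qquad U_k=v_k^{[L_k]}-L_k
\]
have the following properties.
\begin{itemize}
\item[(a)] The sequence $w_k$ converges weakly in $\HW(\HH)$, and $|\bar w_k(0)|+|\bar w_k(L_k)|\le C$.
\item[(b)] Almost everywhere, $v_k$ converges to an outer profile $G$ and $U_k$ to an inner profile $U$. In {\rm(D)} with $\beta=0$, $G$ is an outer profile for a left translate of $\Omega$.
\item[(c)] $\Io(G)+\Ii(U)+\limsup_k\big[\cB(v_k;A(\frac{L_k}3,\frac{2L_k}3))+\tau(M(v_k)-M(G))\big]\le0$. In particular, $\Io(G)+\Ii(U)\le0$.
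\item[(d)] $\int U\dd\pi_U=0$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: scale and center.} By Lemma \ref{levels}(iii), along a subsequence there are $L=L_k\to\infty$ with $g_k(L)\ge c$. This says that $\nu(\{U_k>0\})\ge c$. The set $\{v_k>L-1\}$ equals $S_s$ for some $s\in[L-Q',L]$, and $g_k(s)\ge c$ as well. So Lemma \ref{levels}(i) and (ii) give
\[
|\{U_k>-1\}|\le C,\qquad E\big((U_k+1)_+\big)\le C.
\]
We claim that, for some fixed $R>1$,
\begin{equation}\label{anchor}
|\{U_k>-R\}\cap B_R|\ge1/R .
\end{equation}
If $\beta>0$, then $\nu(\{U_k>0\}\setminus B_R)\le CR^{-\beta}$, and the claim follows from $\nu(S)\le C|S|^{\gamma/Q}$. If $\beta=0$, apply \eqref{cover} to $\min\{(U_k+1)_+,1\}$. Some unit ball then meets $\{U_k>-1\}$ in measure at least $c$, and \eqref{anchor} holds once $u_k$ is replaced by a translate $u_k(\xi_k\circ\cdot)$.

\emph{Step 2: bounds.} Let $\Lambda=\Lambda_L(v_k)$. Since $\cN(v_k)\le L$, \eqref{identity} gives
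\begin{equation}\label{Lam}
\Lambda\le Q\big(\bar w_k(0)-\bar w_k(L)\big).
\end{equation}
We have $E(w_k)\le C\Lambda$ and $M(w_k)\le C(1+\Lambda)$. In (D) the second bound follows from \eqref{CLext}, because $|\{w_k\ne0\}|\le|\Omega|+|B_1|$. By \eqref{growth}, $|\bar w_k(0)|\le C(1+\Lambda)^{1/Q}$. Since $w_k^{[L]}\ge U_k$, \eqref{growth} and \eqref{anchor} also give $\bar w_k(L)\ge-C(1+\Lambda)^{1/Q}$. Hence $\Lambda\le C$ by \eqref{Lam}. The same inequality shows that $\bar w_k(L)\le\bar w_k(0)$. This proves (a) along a subsequence.

\emph{Step 3: limits.} By \eqref{growth}, $U_k$ is bounded in $\HW_{\rm loc}(\HH)$. We may assume that $v_k\to G$ and $U_k\to U$ almost everywhere, with $w_k\rightharpoonup G-\Gamma_+$ and $U_k\rightharpoonup U$ locally. Rewrite \eqref{Lam} as
\begin{multline*}
E(v_k;\Gamma<0)+\tau M(v_k)+\cB\big(v_k;A(0,\tfrac L3)\big)-Q\bar v_k(0)+\cB\big(v_k;A(\tfrac L3,\tfrac{2L}3)\big)\\
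+E(U_k;\Gamma>0)+\cB\big(U_k;A(-\tfrac L3,0)\big)+Q\bar U_k(0)\le0 .
\end{multline*}
The means converge. The energies, $M$, and the excess on any fixed annulus are weakly lower semicontinuous. Hence $G$ and $U$ have finite excess, and (c) holds.

In (D) we must also check the boundary condition; put $\xi_k=0$ if $\beta>0$. If $r(\xi_k)\to\infty$ along a subsequence, then $|\Omega\cap B_1(\xi_k)|\to0$ and $G=0$ on $B_1$, which is impossible. So we may assume $\xi_k\to\xi_0$. The functions $((1-\eta_s)v_k)(\xi_k^{-1}\circ\cdot)$ are bounded in $\HW_0(\Omega)$. Passing to the weak limit gives $(1-\eta_s)G\in\HW_0(\xi_0^{-1}\circ\Omega)$. This proves (b).

\emph{Step 4: normalization.} Replace $L_k$ by $L_k+\ell$, with $\ell$ fixed. The new $U_k$ equals
\[
(1+\ell/L_k)^{1/Q}\big(U_k^{[\ell]}+L_k\big)-L_k-\ell
\]
and converges almost everywhere to $\tilde U=U^{[\ell]}-\ell/Q'$. Thus \eqref{anchor} persists with a larger $R$, and Steps 2 and 3 apply again. Since $\int\tilde U\dd\pi_{\tilde U}=\int(U-\ell/Q')\dd\pi_U$, a suitable $\ell$ gives (d).
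\end{proof}

Let $\phi_0=\gamma^{Q-1}/(Q-1)!$ and $\phi_1=\gamma^Q/Q!$. These are the first two coefficients in the expansion $\Phi(\gamma|u|^{Q'})=\phi_0|u|^Q+\phi_1|u|^{QQ'}+\cdots$.

\begin{proposition}\label{upper}
In the situation of Proposition \ref{profiles},
\[
P_k:=\int_{\{\Gamma>-L_k/3\}}e^{\gamma Q'U_k}\dd\nu\to P(U)\qquad\text{and}\qquad\limsup_{k\to\infty}J(u_k)\le P(U).
\]
In {\rm(W)}, more precisely,
\begin{equation}\label{expand}
J(u_k)\le P_k+\frac1{L_k}\Big(\gamma\rho_2\int U^2\dd\pi_U+\phi_0\int v_k^Q\dd\nu+o(1)\Big).
\end{equation}
\end{proposition}

\begin{proof}
We drop the index from $u,v,w,L$. For $t\ge0$ let $h(t)=\min\{t,|t-L|\}$. Since $x-x^{Q'}\ge c\min\{x,1-x\}$ on $[0,1]$, we have on $A_t$
\[
u^{Q'}=L^{1-Q'}(\Gamma_L+w)^{Q'}\le t+C-ch(t)+C|w|+CL^{1-Q'}|w|^{Q'}.
\]
By \eqref{drift} and Proposition \ref{profiles}(a), $|\bar w(t)|\le C(1+h(t)^{1/Q'})$. So \eqref{locT} yields, for large $k$, all $t\ge0$ and each $p\ge0$,
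\begin{equation}\label{shell}
\fint_{A_t}(1+h(t)+|w|)^pe^{2\gamma(u^{Q'}-t)}\le C_pe^{-ch(t)} .
\end{equation}
On $A_t$, the measure $\nu$ is comparable to $e^{-\gamma t}|A_t|^{-1}\mathrm{d}\xi$. We consider three regions.

\emph{The region $A(L/3,2L/3)$.} By \eqref{shell}, it contributes $O(e^{-cL})$ to $J(u)$.

\emph{The region $\{\Gamma>2L/3\}$.} After dilation, its contribution is at most
\[
\int_{\{\Gamma>-L/3\}}F_k\dd\nu,\qquad F_k=\exp\big(\gamma Q'U_k+\gamma L\rho(U_k/L)\big).
\]
Here $|v-L|\le1+h(t)+|w|$ on $A_t$. By \eqref{shell}, the functions $(1+U_k^2)F_k\chi_{\{\Gamma>-L/3\}}$ are therefore uniformly integrable and tight with respect to $\nu$. By \eqref{rho},
\[
0\le L\big(F_k-e^{\gamma Q'U_k}\big)\le CU_k^2F_k,
\]
and the middle expression tends to $\gamma\rho_2U^2e^{\gamma Q'U}$ almost everywhere. Vitali's theorem shows that $P_k\to P(U)$, and that this region contributes at most $P_k+L^{-1}(\gamma\rho_2\int U^2\dd\pi_U+o(1))$.

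\emph{The region $\{\Gamma<L/3\}$.} Let $p=QQ'$ in (W) and $p=Q'$ in (D). Then
\[
\int_{\{\Gamma<L/3\}}v^pe^{\gamma u^{Q'}}\dd\nu\le C.
\]
On $A(0,L/3)$ this follows from \eqref{shell}. On $\{\Gamma<0\}$ we have $v=w$ and $u=L^{-1/Q}w$, and it follows from Theorem \ref{thmB} or \eqref{CLext} applied to $w$. In (W), the inequality $\Phi(x)\le x^{Q-1}/(Q-1)!+x^Qe^x$ bounds the contribution by $\phi_0L^{-1}\int v^Q\dd\nu+O(L^{-Q'})$. In (D), the inequality $e^x-1\le xe^x$ bounds it by $O(L^{1-Q'})$.

Since $\int v_k^Q\dd\nu$ is bounded by Theorem \ref{thmC}(c), all the assertions follow.
\end{proof}

\section{The Subcritical Supremum near the Sharp Threshold}\label{sec4}
Throughout this section we work in (W). For $t,\eps\in(0,1)$ let
\[
F(t)=\sup\{J(u):E(u)=t,\ M(u)=1\},\qquad H(\eps)=\sup\{J(u):E(u)=1-\eps,\ M(u)=\eps\}.
\]
The quotient $J(u)/M(u)^{\gamma/Q}$ is invariant under dilations. It increases strictly when $u$ is multiplied by a constant larger than $1$. Consequently
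\begin{equation}\label{scaling}
H(\eps)=\eps^{\gamma/Q}F(1-\eps),\qquad\SC(\alpha,\beta)=t^{\gamma/Q}F(t)\quad\text{for }t=(\alpha/\alpha_Q)^{Q-1}.
\end{equation}
So Theorem \ref{thm3} asserts that $H(\eps)=\cD+\kappa\eps+R(\eps)$. Define
\begin{equation}\label{D}
\cD=\sup\{P(U):\ G\text{ outer},\ U\text{ inner},\ \Io(G)+\Ii(U)=0\}>0,
\end{equation}
and call a pair \emph{optimal} if it attains this supremum. Adding a constant $h$ to $U$ adds $Qh$ to $\Ii(U)$ and multiplies $P(U)$ by $e^{\gamma Q'h}$. Hence every pair of profiles satisfies
\begin{equation}\label{onofri}
P(U)\le\cD\exp\Big(\frac{\gamma}{Q-1}\big(\Io(G)+\Ii(U)\big)\Big).
\end{equation}
Finally, put
\begin{equation}\label{kappa}
\kappa(G,U)=\frac1{M(G)}\Big(\gamma\rho_2\min_{q\in\mathbb R}\int(U-q)^2\dd\pi_U+\phi_0\int G^Q\dd\nu\Big)>0.
\end{equation}

\begin{lemma}\label{lower}
Let $\Io(G)+\Ii(U)=0$. Then $\liminf_{\eps\to0}H(\eps)\ge P(U)$. In particular, $\cD<\infty$. If, in addition,
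\begin{equation}\label{decay}
\cB(G;\Gamma>s)+\cB(U;\Gamma<-s)\le Ce^{-cs}\qquad(s\ge0),
\end{equation}
then $H(\eps)\ge P(U)+\kappa(G,U)\eps+c\eps^{Q'}$ for all small $\eps$.
\end{lemma}

\begin{proof}
Let $V$ be the function of Subsection \ref{gluing} with $s=\sigma=T/3$. Write $N=\cN(V)=T+Qd+\omega$, and let $u_T=N^{-1/Q}V$. By \eqref{drift}, $d=O(T^{1/Q'})$. By \eqref{growth}, the averages of $G^Q$ and $|V|^Q$ over $A_t$ are $O(t^Q)$ for $t\ge T/3$. Hence
\[
\int_{\{\Gamma>T/3\}}(1+G+|V|)^Q\dd\nu\le Ce^{-cT}.
\]
So $M(V)=M(G)+O(e^{-cT})$, and $\omega\to0$ by \eqref{glue} and \eqref{cut}. The number $\eps=M(u_T)=M(V)/N$ is positive, depends continuously on $T$, and tends to $0$. It therefore takes every small value.

On $\{\Gamma>2T/3+1\}$ use \eqref{algebra} and $\Phi(\gamma|u|^{Q'})\ge e^{\gamma|u|^{Q'}}-C(1+|u|^Q)$. On $\{\Gamma<T/3\}$ keep the first two terms of $\Phi$. This gives
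\begin{align*}
H(\eps)\ge J(u_T)\ge{}&e^{-\frac{\gamma\omega}{Q-1}}\int_{\{\Gamma>1-T/3\}}\Big(1+\gamma N\rho\Big(\frac{U-q}N\Big)\Big)\dd\pi_U\\
&+\int_{\{\Gamma<T/3\}}\Big(\frac{\phi_0G^Q}{N}+\frac{\phi_1G^{QQ'}}{N^{Q'}}\Big)\dd\nu-Ce^{-cT}.
\end{align*}
Since $\rho\ge0$, the first assertion follows, and $\cD<\infty$ by Theorem \ref{thmB}.

Under \eqref{decay} we have $\omega=O(e^{-cT})$. Summing \eqref{drift} over unit intervals shows that $c_s(G)$ and $c_{-\sigma}(U)$ are bounded. Hence so are $d$ and $q$. By \eqref{rho} and \eqref{pi},
\[
H(\eps)\ge P(U)+\frac{M(G)\kappa(G,U)}{N}+\frac{c}{N^{Q'}}-\frac{C}{N^2}.
\]
Since $\eps=M(G)/N+O(e^{-cT})$ and $Q'<2$, the proof is complete.
\end{proof}

\begin{lemma}\label{optimal}
An optimal pair satisfies \eqref{decay}, and $U\le\min\{\Gamma,0\}+C$.
\end{lemma}

\begin{proof}
By \eqref{onofri}, $G$ minimizes $\Io$ and $U$ maximizes $\ln P-\frac\gamma{Q-1}\Ii$. We use Widman's hole-filling argument \cite{Widman}. Let $\varphi(s)=\cB(G;\Gamma>s)$. We have $\Io(G)\le\Io(G^{<s})$ and $M(G^{<s})\le M(G)+Ce^{-cs}$. So \eqref{cut} gives, for $s>2$,
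\[
\varphi(s)\le C\big(\varphi(s-1)-\varphi(s+2)\big)+Ce^{-cs}.
\]
Thus $\varphi(s+2)\le\frac{C}{C+1}\varphi(s-1)+Ce^{-cs}$, and $\varphi$ decays exponentially.

Next let $\varphi(s)=\cB(U;\Gamma<-s)$. By \eqref{pi}, $P(U^{>-s})\ge P(U)-Ce^{-cs}$. Hence $\Ii(U)\le\Ii(U^{>-s})+Ce^{-cs}$ for large $s$. This gives
\[
\varphi(s-1)\le C\big(\varphi(s-2)-\varphi(s+1)\big)+Ce^{-cs},
\]
and \eqref{decay} follows in the same way.

For the upper bound, let $w=U-\min\{\Gamma,0\}$ and $f=(w-h)_+$. Take $h\ge h_0$, where $h_0$ is so large that $w\le h_0$ on half of $B_1$. The integrands in $\Ii(U)$ are at least $c|Dw|^Q$ and vanish where $Dw=0$. Also $\bar f(0)\ge0$. Optimality and Jensen's inequality give
\[
cE(f)\le\Ii(U)-\Ii(U-f)\le\frac{Q-1}{\gamma}\ln\frac{P(U)}{P(U-f)}\le C\int f\dd\pi_U .
\]
As $f$ vanishes on half of $B_1$, \eqref{growth} gives $\bar f(0)^Q\le CE(f)$. Then \eqref{growth} and \eqref{pi} give $\|f\|_{L^p(\pi_U)}^Q\le CE(f)$ for $p=2Q-1$. With $\varphi(h)=\pi_U(\{w>h\})$, H\"older's inequality yields
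\[
(h'-h)^p\varphi(h')\le\|f\|_{L^p(\pi_U)}^p\le C\varphi(h)^2,\qquad h'>h\ge h_0 .
\]
By Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS}, a nonnegative nonincreasing function with this property vanishes for large $h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Choose $\eps_k\to0$ along which $(H(\eps)-\cD)/\eps$ tends to its upper limit. Choose $u_k\ge0$ with $E(u_k)=1-\eps_k$, $M(u_k)=\eps_k$ and $J(u_k)\ge H(\eps_k)-\eps_k^2$. For fixed $s$,
\[
\int_{\{u_k^{Q'}\le s\}}\Phi(\gamma u_k^{Q'})\dd\nu\le C_s\int u_k^Q\dd\nu\to0,
\]
where Theorem \ref{thmC}(c) is used if $\beta>0$. By Lemma \ref{lower}, $\liminf J(u_k)\ge\cD>0$. So $u_k$ concentrates. Propositions \ref{profiles} and \ref{upper} and \eqref{onofri} give
\[
\cD\le P(U)\le\cD\exp\Big(\frac\gamma{Q-1}\big(\Io(G)+\Ii(U)\big)\Big)\le\cD .
\]
Hence $(G,U)$ is optimal. Writing $L=L_k$, we deduce from Proposition \ref{profiles}(c) that
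\[
\cB\big(v_k;A(\tfrac L3,\tfrac{2L}3)\big)\to0,\qquad\eps_kL=M(v_k)\to M(G).
\]
Also $\int v_k^Q\dd\nu\to\int G^Q\dd\nu$. For $\beta=0$ this is the last limit, and for $\beta>0$ it follows from Theorem \ref{thmC}(c) applied to $w_k$.

By the pigeonhole principle there is $s=s_k$ with $A_s^*\subset A(L/3,2L/3)$ and $\cB(v_k;A_s^*)=o(1/L)$. Then $v_k^{<s}$ is an outer profile and $U_k^{>s-L}$ is an inner profile. Since $|c_s(v_k)|\le CL$, we have $M(v_k^{<s})\le M(v_k)+Ce^{-cL}$. By \eqref{identity} and \eqref{cut},
\[
\Io(v_k^{<s})+\Ii(U_k^{>s-L})\le\cN(v_k)-L+C\cB(v_k;A_s^*)+Ce^{-cL}=o(1/L).
\]
Thus \eqref{onofri} gives $P_k\le P(U_k^{>s-L})\le\cD+o(1/L)$. Inserting this in \eqref{expand} and using Proposition \ref{profiles}(d), we obtain
\[
H(\eps_k)\le\cD+\kappa(G,U)\eps_k+o(\eps_k).
\]
By the choice of $\eps_k$, it follows that $H(\eps)\le\cD+\kappa\eps+o(\eps)$ as $\eps\to0$, with $\kappa=\kappa(G,U)$. Lemmas \ref{lower} and \ref{optimal}, applied to the same pair, give $H(\eps)\ge\cD+\kappa\eps+c\eps^{Q'}$.\qed

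\section{The Nonsingular Subcritical Inequalities and Their Maximizers}\label{sec5}
For $\beta=0$ the embedding in Theorem \ref{thmC}(c) is not compact. We use translation invariance instead, and work with the original norms.

\subsection{Proof of Theorem \ref{thm4}}
Let $f(u)$ denote $\Phi(\alpha|u|^{Q'})$ or $|u|^Q\exp(\alpha|u|^{Q'})$. In both cases $f(u)=\sum_{j\ge0}b_j|u|^{Q+jQ'}$ with all $b_j>0$. Put
\[
S(\lambda)=\sup\Big\{\int f(\lambda u)\dd\xi:\ \|Du\|_Q\le1,\ \|u\|_Q=1\Big\}.
\]
By dilation, $S(1)$ is the supremum under study, and
\begin{equation}\label{Sl}
\int f(g)\dd\xi\le S(\lambda)\|g\|_Q^Q\qquad\text{if }\lambda\ge1\text{ and }\|Dg\|_Q\le\lambda .
\end{equation}
The function $S$ is convex. By Theorem \ref{thmC}(a) it is finite on $[0,\lambda_0]$ for some $\lambda_0>1$. Hence it is continuous at $1$.

Let $u_k$ be a maximizing sequence for $S(1)$. We have the summable bound
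\[
b_j\int|u_k|^{Q+jQ'}\dd\xi\le S(\lambda_0)\lambda_0^{-Q-jQ'}.
\]
Since $S(1)>b_0$, the term with some index $j\ge1$ does not tend to zero. By \eqref{cover}, after translations and passage to a subsequence, $u_k\rightharpoonup u\ne0$. Local compactness and the same bound give $\int_{B_R}f(u_k)\to\int_{B_R}f(u)$ for every $R$.

Let $\chi_R=\min\{(r/R-1)_+,1\}$. Then $\|D(\chi_Ru_k)\|_Q\le1+1/R$. Applying \eqref{Sl} to $\chi_Ru_k$ and letting $k\to\infty$, we get
\[
S(1)\le\int_{B_{2R}}f(u)\dd\xi+S(1+1/R)\Big(1-\int_{B_R}|u|^Q\dd\xi\Big).
\]
As $R\to\infty$ this becomes $\int f(u)\dd\xi\ge S(1)\|u\|_Q^Q$. Since $\|Du\|_Q\le1$ and $u\ne0$, the function $u$ is a maximizer.\qed

\section{The Critical Inequalities on the Entire Group and Their Maximizers}\label{sec6}
By \eqref{scaling}, Theorem \ref{thmC} and Theorem \ref{thm4}, the supremum $F(t)$ is attained and is continuous in $t\in(0,1)$. For $0<t\le1/2$,
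\begin{equation}\label{small}
F(t)\le Ct^{\beta/Q}\quad\text{if }\beta>0,\qquad ct^{Q'-1}\le F(t)-\phi_0c_Q\le Ct^{Q'-1}\quad\text{if }\beta=0.
\end{equation}
Indeed, let $E(u)=t$ and $M(u)=1$, and write $u=(2t)^{1/Q}f$. Then $J(f)\le(2t)^{-\gamma/Q}F(1/2)$. Comparing series term by term gives $J(u)\le2tJ(f)$, and also $J(u)\le\phi_0c_Q+(2t)^{Q'}J(f)$ if $\beta=0$. For the lower bound, take dilates of $t^{1/Q}f_0$, where $f_0$ is fixed with $E(f_0)=1$, and keep two terms of $\Phi$.

Thus $F$ extends continuously to $t=0$. By Theorem \ref{thm3}, $H$ extends continuously to $[0,1]$, with $H(0)=\cD$. Both thresholds come from the following lemma.

\begin{lemma}\label{threshold}
Let $\psi(\theta,\eps)$ be positive and continuous on $[\theta_0,\theta_1)\times[0,1]$, smooth for $\eps<1$, and nonincreasing in $\theta$. Assume that $\psi(\theta_0,\cdot)=\psi(\cdot,0)=1$. Assume also that, as $\theta\to\theta_1$, $\partial_\eps\psi(\theta,0)\to-\infty$ and $\psi(\theta,\eps)\to0$ for each $\eps>0$. Then
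\[
\Theta=\{\theta:\ \psi(\theta,\eps)H(\eps)\ge\cD\text{ for some }\eps\in(0,1]\}
\]
equals $[\theta_0,\theta^*]$ for some $\theta^*\in(\theta_0,\theta_1)$.
\end{lemma}

\begin{proof}
By monotonicity, $\Theta$ is an interval starting at $\theta_0$. By Theorem \ref{thm3}, the derivative of $\psi(\theta,\cdot)H$ at $0$ is $k(\theta)=\kappa+\cD\,\partial_\eps\psi(\theta,0)$. It is positive near $\theta_0$, so $\theta^*=\sup\Theta>\theta_0$.

Choose $\theta'$ with $k(\theta')<0$. There is $\eps_1>0$ such that $\psi(\theta,\cdot)H<\cD$ on $(0,\eps_1]$ for all $\theta\ge\theta'$. On $[\eps_1,1]$, $\psi(\theta,\cdot)\to0$ uniformly by Dini's theorem. Hence $\theta^*<\theta_1$.

Take $\theta^{(j)}\uparrow\theta^*$ and corresponding points $\eps^{(j)}$. If these have a positive limit point, then $\theta^*\in\Theta$ by continuity. Otherwise $\eps^{(j)}\to0$, and Theorem \ref{thm3} forces $k(\theta^*)\ge0$. In that case, for small $\eps$,
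\[
\psi(\theta^*,\eps)H(\eps)\ge\cD+c\eps^{Q'}-C\eps^2>\cD,
\]
so again $\theta^*\in\Theta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm5}}
Let $\vartheta=(\alpha/\alpha_Q)^{Q-1}$, so that the functional is $J(\vartheta^{1/Q}u)$. It suffices to consider functions for which the constraint is an equality, and every maximizer is such a function. Maximizing first with $E(u)=t$ fixed gives
\[
\CM_{a,b}(\alpha,\beta)=\vartheta^{\gamma/Q}\sup_{0<t<1}p_a(t),\qquad p_a(t)=(1-t^{a/Q})^{\gamma/b}F(\vartheta t).
\]
The function $p_a$ extends continuously to $[0,1]$. Since $F$ is attained, a maximizer exists if and only if $p_a$ attains its maximum in $(0,1)$. This means that both of the following conditions hold:
\[
\text{(V)}\ \ p_a(t)\ge p_a(0)\text{ for some }t\in(0,1);\qquad\text{(C)}\ \ p_a(t)\ge p_a(1)\text{ for some }t\in(0,1).
\]

\emph{Condition} (V). If $\beta>0$, then $p_a(0)=0$ and (V) always holds. Let $\beta=0$. Since $p_a$ increases with $a$ and $p_a(0)=F(0)$, (V) holds on a half-line of values of $a$. By \eqref{small}, it holds when $a/Q>Q'-1$, that is, when $a>Q'$. In the other direction, \eqref{small} gives
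\[
p_a(t)\le F(0)\exp\Big(-\frac Qbt^{a/Q}+C(\vartheta t)^{Q'-1}\Big)\qquad\text{for }\vartheta t\le\tfrac12 .
\]
So (V) fails if $a\le Q'$ and $\vartheta$ is small. For any $\vartheta$, the same estimate gives $t_1>0$ such that $p_a<F(0)$ on $(0,t_1]$ for all $a\le1$. On $[t_1,1]$, $p_a\to0$ uniformly as $a\to0$, by Dini's theorem. So (V) fails for small $a$.

\emph{Condition} (C). In the subcritical case $p_a(1)=0$ and (C) always holds. In the critical case,
\[
p_a(1-\eps)=(a/Q)^{\gamma/Q}\psi(a,\eps)H(\eps),\qquad\psi(a,\eps)=\Big(\int_0^1(1-\eps x)^{\frac aQ-1}\dd x\Big)^{\gamma/Q}.
\]
For $a\le Q$ we have $\psi\ge1$, so (C) holds by Theorem \ref{thm3}. For $a\in[Q,\infty)$ Lemma \ref{threshold} applies, because $\partial_\eps\psi(a,0)=-\frac{\gamma}{2Q}(\frac aQ-1)$. For such $a$, (C) is equivalent to $a\in\Theta$. Indeed, if the inequality defining $\Theta$ holds at $\eps=1$, then $p_a(0)\ge p_a(1)$, and (C) follows from (V), which holds as $Q>Q'$. Thus (C) holds exactly for $a\le a^*$, where $Q<a^*<\infty$.

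Intersecting the two ranges of $a$ proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm1}}
A dilation reduces the problem to $\tau=1$. This is the case $a=b=Q$ of Theorem \ref{thm5}, and $a_*\le Q'<Q<a^*$.\qed

\subsection{Proof of Theorem \ref{thm6}}
Again we may take $\tau=1$, $0\le\theta<1$, $M(u)=s\in(0,1)$ and $E(u)=1-s$. The function $f=(1+\theta s)^{1/Q}u$ has
\[
M(f)=s(1+\theta s),\qquad E(f)=1-\eps,\qquad\text{where }\eps=s-\theta s(1-s).
\]
The map $s\mapsto\eps$ is a diffeomorphism of $[0,1]$, and its inverse $s(\theta,\eps)$ is nondecreasing in $\theta$. Since $(1-\theta)M(f)=\eps-\theta^2s^2$, we obtain
\[
\AD(\theta,\beta,1)=(1-\theta)^{-\gamma/Q}\sup_{0<\eps<1}\psi(\theta,\eps)H(\eps),\qquad\psi(\theta,\eps)=\Big(1-\frac{\theta^2s^2}{\eps}\Big)^{\gamma/Q}.
\]
A maximizer exists exactly when $\psi(\theta,\cdot)H$ attains its maximum over $[0,1]$ in $(0,1)$. The point $\eps=1$ is never a maximum point. If $\beta>0$, this is because $H(1)=0$. If $\beta=0$, it follows from \eqref{small}, because $\eps\psi(\theta,\eps)$ is positive and Lipschitz near $1$ and $Q'-1<1$.

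So a maximizer exists if and only if $\theta\in\Theta$. Lemma \ref{threshold} applies with $\theta\in[0,1)$, since
\[
\partial_\eps\psi(\theta,0)=-\frac{\gamma\theta^2}{Q(1-\theta)^2},\qquad\psi(\theta,\eps)^{Q/\gamma}\le\frac{2(1-\theta)}{\eps}.
\]
This completes the proof.\qed

\section{The Critical Inequality on Sets of Finite Measure and Its Maximizer}\label{sec7}
We now work in (D). The pole of an outer profile may lie on $\partial\Omega$, so the glued function need not belong to $\cX$. The next proposition corrects it at a cost $o(1/T)$.

\begin{proposition}\label{domain}
Let $G$ be an outer profile in {\rm(D)}. Let $U$ be the inner profile of an optimal pair in {\rm(W)}, with a constant added so that $\Io(G)+\Ii(U)=0$. Then there is $u\in\cX$ with $E(u)\le1$ and $J(u)>P(U)$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of the scales.} Let $j\to\infty$ and $\sigma=\sqrt j$. By Fubini's theorem,
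\[
\frac1j\int_j^{2j}\Big(j\,\cB(G;A_s^*)+\sigma\,\cB\big(G;A(s-1,s+4\sigma)\big)\Big)\dd s\le C\cB(G;\Gamma>j-1)\to0 .
\]
So there is $s\in[j,2j]$ such that, with $T=s+2\sigma$,
\begin{equation}\label{window}
\cB(G;A_s^*)=o(1/T),\qquad\cB\big(G;A(s-1,T+2\sigma)\big)=o(1/\sigma).
\end{equation}
Put $w=G-\Gamma$ and $h=c_s(G)=\bar w(s)$. By \eqref{drift} with $p=2$, we have $h=o(T)$ and, for large $j$,
\begin{equation}\label{nodrift}
|\bar w(t)-h|\le o(1)\big(1+(t-T)_+^{1/2}\big)\le1+(t-T)_+\qquad(t\ge s).
\end{equation}

Let $V$ be the function of Subsection \ref{gluing} for these $s,\sigma,T$. By Lemma \ref{optimal}, $c_{-\sigma}(U)$ is bounded, so $d=o(T)$. The same lemma gives a constant $K\ge0$, independent of $j$, such that
\begin{equation}\label{Vup}
V\le\min\{\Gamma,T\}+h+K\qquad\text{on }\{\Gamma>s+1\}.
\end{equation}
From \eqref{glue}, \eqref{cut}, \eqref{window} and the decay of the excess of $U$,
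\begin{equation}\label{EV}
E(V)\le T+Qd-\cB(G;\Gamma>s)+o(1/T).
\end{equation}

\emph{Step 2: the exceptional set.} Let $\lambda=1+2(K+2)/T$ and $Z=\{V>\lambda G\}$. Then $Z\subset\{\Gamma>s\}$. On $A_s$, $V$ is a convex combination of $G$ and $\Gamma+h$, so $V>G$ implies $V\le\Gamma+h$ there. Hence the bound \eqref{Vup} holds on all of $Z$. Its right side is $T(1+o(1))$, so $G<V/\lambda\le\min\{\Gamma,T\}+h-2$ on $Z$.

By \eqref{nodrift}, it follows that $w<\bar w(t)-1$ on $Z\cap A_t$ for $t\ge s$. Chebyshev's inequality and \eqref{locT} give
\begin{equation}\label{zt}
z_t:=\frac{|Z\cap A_t|}{|A_t|}\le C_p\,\cB(G;A_t^*)^p\qquad(t\ge s,\ p\ge1).
\end{equation}
Since $E(\Gamma;Z\cap A_t)\le Cz_t$, summing with $p=1$ gives $E(\Gamma;Z)=o(1)$. Consequently $E(G;Z)\le CE(\Gamma;Z)+C\cB(G;Z)=o(1)$.

\emph{Step 3: the corrected function.} The function $f=(V-\lambda G)_+$ vanishes outside $Z$ and is at most $2T$. For fixed $j$, therefore, $\bar f(0)=0$ and $\int_t^{t+1}\bar f\le CTz_t\to0$ as $t\to\infty$. By \eqref{flux},
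\[
\int_Z|D\Gamma|^{Q-2}D\Gamma\cdot(DV-\lambda DG)\dd m=0;
\]
the integral converges absolutely by Step 2. It follows that
\begin{align*}
E(\lambda G;Z)-E(V;Z)&=\cB(\lambda G;Z)-\cB(V;Z)\\
&\le\cB(G;Z)+C(\lambda-1)\big(E(G;Z)+E(\Gamma;Z)\big)\\
&\le\cB(G;\Gamma>s)+o(1/T).
\end{align*}
Let $v=(\min\{V,\lambda G\})_+$. Adding the last estimate to \eqref{EV}, we find
\[
E(v)\le N:=T+Qd+\omega\qquad\text{for some }\omega=o(1/T).
\]

We check that $v\in\cX$. Let $\chi_R=\min\{(2-\Gamma/R)_+,1\}$. Then $\chi_Rv\in\HW(\HH)$ and $0\le\chi_Rv\le\lambda(1-\eta_{2R})G\in\cX$, so $\chi_Rv\in\cX$. Since $v$ is bounded near $0$ and $E(\chi_R)=R^{1-Q}$, the functions $\chi_Rv$ converge to $v$ in $\HW(\HH)$ as $R\to\infty$. Thus $u=N^{-1/Q}v$ belongs to $\cX$, and $E(u)\le1$.

\emph{Step 4: the gain.} On $Y=\{\Gamma>1-\sigma\}\setminus\delta_{e^T}(Z)$ we have $v^{[T]}=(T+d+U)_+$. For $|t|\le\sigma$, \eqref{window} and \eqref{zt} with $p=8$ give $z_{T+t}\le CT^{-4}$. By \eqref{pi},
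\[
\pi_U(\HH\setminus Y)\le CT^{-2}+Ce^{-c\sigma}=o(1/T).
\]
Now \eqref{algebra} and \eqref{rho} yield
\[
J(u)\ge e^{-\frac{\gamma\omega}{Q-1}}\int_Y\Big(1+\frac cN\min\{(U-q)^2,1\}\Big)\dd\pi_U-\nu(\{\Gamma>T-\sigma\}).
\]
Since $U$ is not constant, $\inf_{q\in\mathbb R}\int\min\{(U-q)^2,1\}\dd\pi_U>0$. Hence $J(u)\ge P(U)+c/T-o(1/T)$, which exceeds $P(U)$ for large $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
In our normalization the functional equals $J+\nu(\Omega)$. By Lemma \ref{levels}, $S=\sup\{J(u):u\in\cX,\ E(u)\le1\}$ is finite. Let $u_k\ge0$ be a maximizing sequence.

Suppose that it concentrates. By Propositions \ref{profiles} and \ref{upper}, there are profiles $G$ and $U_0$ with $\Io(G)+\Ii(U_0)\le0$ and $S\le P(U_0)$. If $\beta=0$, we may have to translate $\Omega$, which does not change $S$. An optimal pair in (W) exists by the proof of Theorem \ref{thm3}, so we may take $U$ as in Proposition \ref{domain}. Since $U$ maximizes $\ln P-\frac\gamma{Q-1}\Ii$ and $\Ii(U_0)\le\Ii(U)$, we have $P(U_0)\le P(U)$. Proposition \ref{domain} gives $S>P(U)\ge S$, a contradiction.

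So $u_k$ does not concentrate. Along a subsequence, $u_k\to u$ weakly in $\cX$ and almost everywhere, with $E(u)\le1$. Since $\nu(\Omega)<\infty$, Vitali's theorem gives $J(u)=\lim J(u_k)=S$.\qed

\section{Open Questions}\label{sec8}
The constants $\cD$, $\kappa$, $a^*$ and $\theta^*$ are characterized above, but they are not computed. The following questions remain.
\begin{itemize}
\item[$\diamond$] Is the optimal inner profile unique up to the symmetries of the problem, and does it have a closed form?
\item[$\diamond$] For $\beta=0$, for which $(\alpha,b)$ does the lower endpoint $a_*$ belong to $\mathcal A$?
\item[$\diamond$] Do the results extend to all Carnot groups? The proof of \eqref{wP} uses the explicit form of $|D\Gamma|$.
\end{itemize}

\end{document}
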